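\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title[A nonlocal logistic equation without compact embeddings]
{A nonlocal logistic equation\\ without compact embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Caffarelli,
Dipierro and Valdinoci on survival and extinction for a logistic
equation with fractional diffusion and nonlocal proliferation.

The proof rests on the fact that two nonnegative functions living on
disjoint sets have nonpositive mutual energy. This gives:
\begin{itemize}
\item a solution, as the pointwise upper limit of a minimizing sequence,
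\item its positivity, by means of one test function.
\end{itemize}
No compact embedding, regularity theory or spectral theory is quoted.
The Lipschitz condition on the domain and the $L^m$ condition on the
resource turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equilibria of a population which lives in a
bounded region~$\Omega\subset\R^n$ and cannot survive outside it.
In the model of Caffarelli, Dipierro and Valdinoci~\cite{CDV},
the density~$u$ of the population satisfies
\begin{equation}\label{EQ}
\left\{\begin{matrix}
(-\Delta)^s u=(\sigma-\mu u)\,u+\tau\,(J*u)&\mbox{ in }\Omega,\\
u=0&\mbox{ outside }\Omega,\\
u\ge0&\mbox{ in }\R^n.
\end{matrix}\right.
\end{equation}
The measurable functions~$\sigma$, $\mu:\Omega\to[0,+\infty)$ describe
the resource and the competition for it. The last term accounts for
proliferation at a distance: $\tau\ge0$ is a constant, and the
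kernel~$J$ is nonnegative, even and of integral~$1$.
For~$s\in(0,1)$ the diffusion is given by
$$(-\Delta)^s u(x):=2s\,(1-s)\,PV\int_{\R^n}
\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,$$
and for~$s=1$ by~$-c_\star\Delta$, with a normalizing constant~$c_\star>0$.
\medskip

The central result of~\cite{CDV} (Theorem~1.2 there, with the underlying
existence result, Theorem~1.1) decides between survival and extinction by
comparing the resource with the first eigenvalue of~$\Omega$. The
conclusions of that paper on sparse resources and small environments are
deduced from it. Our aim is to prove this result by simpler means. We do
not revisit the other topics of~\cite{CDV}, such as the periodic and
transmission problems.

For later versions of the result, with other operators and boundary
conditions, see~\cite{DPLV,DPLSV,ADV}. Like~\cite{CDV}, these works
construct solutions through compact embeddings. For an order-theoretic
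approach to related equations, based on the compactness of the resolvent,
see~\cite{Kli}.

\subsection{Survival and extinction}

Throughout, $s\in(0,1]$ and~$\Omega$ is a nonempty bounded open set,
connected if~$s=1$. For~$s<1$, let~$H$ be the space of functions
in~$H^s(\R^n)$ that vanish a.e.\ outside~$\Omega$, and
$$\langle u,v\rangle:=s\,(1-s)\iint_{\R^{2n}}
\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy.$$
For~$s=1$, let~$H:=H^1_0(\Omega)$, with functions extended by zero, and
$\langle u,v\rangle:=c_\star\int_\Omega\nabla u\cdot\nabla v\,dx$.
We write~$[u]^2:=\langle u,u\rangle$ and~$\|u\|_p:=\|u\|_{L^p(\Omega)}$.
The first eigenvalue is
$$\lambda_s(\Omega):=\inf\big\{[u]^2\;:\;u\in H,\ \|u\|_2=1\big\}.$$

As in~\cite{CDV}, we assume that~$(\sigma+\tau)^3\mu^{-2}\in L^1(\Omega)$,
where~$0/0$ is read as~$0$. Equivalently,
\begin{equation}\label{A}
\sigma+\tau=\mu a\quad\mbox{a.e.\ in~$\Omega$, for some~$a\ge0$ with }
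\int_\Omega\mu a^3\,dx<+\infty.
\end{equation}
On the space~$X:=\{u\in H:\ \mu|u|^3\in L^1(\Omega)\}$ we consider the
symmetric bilinear form and the energy
$$\Q(u,v):=\langle u,v\rangle-\int_\Omega\big(\sigma u+\tau\,(J*u)\big)\,v\,dx,
\qquad
\E(u):=\frac12\,\Q(u,u)+\frac13\int_\Omega\mu|u|^3\,dx.$$
These are finite, by~\eqref{A} and the H\"older Inequality for the
measure~$\mu\,dx$. A solution of~\eqref{EQ} is a nonnegative~$u\in X$ such that
\begin{equation}\label{WEAK}
\Q(u,\psi)+\int_\Omega\mu u^2\psi\,dx=0\qquad\mbox{for every }\psi\in X.
\end{equation}

The zero function is always a solution, so the content of the existence
result is that the energy has a minimizer (compare Proposition~2.4
in~\cite{CDV}):

\begin{theorem}\label{EX}
Assume~\eqref{A}. Then~$\E$ attains its minimum over~$X$ at a
solution of~\eqref{EQ}.
\end{theorem}

The main theorem is the following:

\begin{theorem}\label{MAIN}
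Assume~\eqref{A}. Then:
\begin{itemize}
\item if~$\sigma+\tau\le\lambda_s(\Omega)$ a.e.\ in~$\Omega$, every
solution of~\eqref{EQ} vanishes identically;
\item if~$\sigma\ge\lambda_s(\Omega)$ a.e.\ in~$\Omega$, the
set~$\{\sigma>\lambda_s(\Omega)\}$ has positive measure
and~$\mu\in L^1(\Omega)$, then~\eqref{EQ} has a solution which is positive
a.e.\ in~$\Omega$.
\end{itemize}
\end{theorem}

In~\cite{CDV} it is assumed in addition that~$\Omega$ is a Lipschitz
domain and that~$\sigma\in L^m(\Omega)$ for some~$m>n/(2s)$. The last
conclusion is written there as ``$u>0$ in~$\Omega$''. The next result,
which is not needed for the two theorems, shows that this has to be read
almost everywhere when~$\mu$ is merely integrable, and that it holds in
the strongest sense when~$\mu$ is locally bounded.

\begin{proposition}\label{POINT}
Under the assumptions of the second claim of Theorem~\ref{MAIN}:
\begin{itemize}
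\item if~$\mu\in L^\infty_{\rm loc}(\Omega)$, every nontrivial solution
has positive essential infimum on each compact subset of~$\Omega$;
\item if~$n>2s$, $0\in\Omega$, $\sigma$ is a constant larger
than~$\lambda_s(\Omega)$ and~$\mu(x)=|x|^{-\gamma}$
with~$\frac n2+s<\gamma<n$ (these data satisfy the assumptions), then
every solution vanishes at the origin, in the sense
that~$r^{-n}\int_{B_r}u^2\,dx\to0$ as~$r\to0$.
\end{itemize}
\end{proposition}

\subsection{Comparison with earlier arguments}

The proof in~\cite{CDV} uses the compact embedding of~$H$ into~$L^p(\Omega)$
below the critical Sobolev exponent, with separate estimates to pass to
the limit in the resource and convolution terms. It then quotes the
existence, positivity and boundedness of the first eigenfunction. Finally,
it obtains positivity by evaluating the equation at a point, which
presupposes some regularity of the solution.

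We keep from~\cite{CDV} the energy, the idea of testing the equation
with~$u$ to prove extinction, and the use of the first eigenfunction to
lower the energy. The analytic tools are replaced as follows.
Up to a constant, the energy is a sum of nonnegative integrals, so the
Fatou Lemma handles all the limits. The maximum of two almost minimizers
is an almost minimizer, so only monotone limits have to be taken.
One test function proves the positivity of both the solution and the
eigenfunction, directly from the weak formulation. Beyond integration
theory and the basic properties of~$H^s$, we only use the weak compactness
of balls in a Hilbert space.
\medskip

The individual devices have precedents. The Fatou Lemma is applied to the
potential term of sublinear problems in~\cite{BO}. Inequality~\eqref{SUB}
below, known as submodularity, is a standard tool for comparing minimizers.
Taking the upper limit of a rapidly optimizing sequence is a known way to
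prove the Hahn decomposition theorem; for submodular set functions,
compare~\cite[Lemma~6.5]{BIS}. Inequality~\eqref{NASH} and its proof go back
to~\cite{Nash}. Positivity almost everywhere in the presence of an
integrable potential is known, see~\cite{Anc,BP} for~$s=1$ and~\cite{DPQ}
for~$s<1$, and so is the possibility of zeros, see~\cite{OP}. In place of the
logarithmic estimates of~\cite{BP,DPQ}, we test with the positive part of
the difference between a barrier and a multiple of the solution, in the
spirit of~\cite{JW}.

\subsection{Organization of the paper}

Theorem~\ref{EX} is proved in Section~\ref{S2} and Theorem~\ref{MAIN} in
Section~\ref{S3}. The complementary Proposition~\ref{POINT} is proved in
Section~\ref{S4}.

\section{Maxima of competitors and proof of Theorem~\ref{EX}}\label{S2}

We write~$u\vee v$ and~$u\wedge v$ for the pointwise maximum and minimum.
Recall that the maps~$u\mapsto|u|$ and~$u\mapsto u\wedge M$, with~$M>0$,
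send~$H$ into itself and do not increase~$[u]$. In particular, $H$ and~$X$
are closed under~$\vee$ and~$\wedge$. We need two more facts about~$H$.

First, if~$f$, $g\in H$ are nonnegative and~$fg=0$, then
\begin{equation}\label{KEY}
\langle f,g\rangle\le-c_s\,\|f\|_1\,\|g\|_1,\qquad\mbox{where }
c_s:=\frac{2s\,(1-s)}{(\operatorname{diam}\Omega)^{n+2s}}.
\end{equation}
For~$s<1$ this holds because~$(f(x)-f(y))(g(x)-g(y))=-f(x)g(y)-f(y)g(x)$.
For~$s=1$ both sides are zero, since the gradient of a Sobolev function
vanishes a.e.\ on each level set.

Second, $[u]^2$ is a constant multiple of~$\int|\xi|^{2s}|\hat u|^2\,d\xi$,
and~$|\hat u|\le\|u\|_1$. Splitting~$\int|\hat u|^2\,d\xi$ at~$|\xi|=R$, we find
\begin{equation}\label{NASH}
\|u\|_2^2\le|B_R|\,\|u\|_1^2+C\,R^{-2s}\,[u]^2
\qquad\mbox{for all $u\in H$ and $R>0$.}
\end{equation}
As~$\|u\|_1^2\le|\Omega|\,\|u\|_2^2$, a small~$R$ gives~$\lambda_s(\Omega)>0$.
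Thus~$H$ is a Hilbert space with norm~$[\,\cdot\,]$.

The properties of the energy that we use are these:

\begin{lemma}\label{ENERGY}
The functional~$\E$ is bounded from below on~$X$. For all~$u$, $v\in X$
we have $\E(|u|)\le\E(u)$ and
\begin{equation}\label{SUB}
\E(u\vee v)+\E(u\wedge v)\le\E(u)+\E(v).
\end{equation}
Moreover, if~$u_j\in X$ have bounded energies and converge a.e.\ to a
function~$u$, a priori possibly infinite, then~$u\in X$
and~$\E(u)\le\liminf_j\E(u_j)$.
\end{lemma}

\begin{proof}
Let~$w:=u\wedge v$, $f:=u-w$ and~$g:=v-w$, so that~$f$, $g\ge0$, $fg=0$ and
$u\vee v=w+f+g$. The cubic terms on the two sides of~\eqref{SUB} agree.
By bilinearity, the left side minus the right side is therefore
$\Q(f,g)=\langle f,g\rangle-\tau\int_\Omega(J*f)\,g\,dx$, which is
nonpositive by~\eqref{KEY}.

Next, we expand the products and use~\eqref{A} to check that
\begin{equation}\label{SQUARES}
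\begin{split}
\E(u)+\frac16\int_\Omega\mu a^3\,dx=\frac{[u]^2}2
&+\frac\tau4\iint_{\R^{2n}}J(x-y)\,|u(x)-u(y)|^2\,dx\,dy\\
&+\frac16\int_\Omega\mu\,(|u|-a)^2\,(2|u|+a)\,dx.
\end{split}
\end{equation}
The three terms on the right are nonnegative and do not increase when~$u$
is replaced by~$|u|$. So~$\E$ is bounded from below and~$\E(|u|)\le\E(u)$.

Finally, by~\eqref{SQUARES}, the sequence~$u_j$ is bounded in~$H$, hence its
a.e.\ limit~$u$ is also its weak limit in~$H$. The first term on the right
of~\eqref{SQUARES} is weakly lower semicontinuous, and the Fatou Lemma
applies to the other two. The finiteness of the last term gives~$u\in X$,
because~$(t-a)^2(2t+a)\ge t^3/2$ for~$t\ge2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EX}]
Let~$\delta(u):=\E(u)-\inf_X\E\ge0$. By~\eqref{SUB},
$$\delta(u\vee v)\le\delta(u)+\delta(v).$$
Choose nonnegative~$u_j\in X$ with~$\delta(u_j)\le2^{-j}$. Then
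$$\delta(u_j\vee u_{j+1}\vee\dots\vee u_k)\le2^{1-j}
\qquad\mbox{for all }k\ge j.$$
We let~$k\to+\infty$ and then~$j\to+\infty$. Both limits are monotone, so
Lemma~\ref{ENERGY}, applied twice, shows that
$$u:=\limsup_{j\to+\infty}u_j\ge0$$
belongs to~$X$ and satisfies~$\delta(u)=0$. For~$\psi\in X$, the derivative
of~$\E(u+t\psi)$ at~$t=0$ exists by dominated convergence, and its
vanishing is~\eqref{WEAK}.
\end{proof}

\section{Positivity and proof of Theorem~\ref{MAIN}}\label{S3}

The following consequence of~\eqref{KEY} will be applied to the
eigenfunction, with~$\nu=0$, and to the solution, with~$\nu=\mu$.

\begin{lemma}\label{POS}
Let~$\nu\in L^1(\Omega)$ and~$u\in H\setminus\{0\}$ be nonnegative. Suppose that
\begin{equation}\label{SUPER}
\langle u,\psi\rangle+\int_\Omega\nu u^2\psi\,dx\ge0
\qquad\mbox{for every bounded nonnegative }\psi\in H.
\end{equation}
Then the set~$Z:=\{x\in\Omega:\ u(x)=0\}$ has measure zero.
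\end{lemma}

\begin{proof}
Fix~$\phi\in C^\infty_0(\Omega)$ with~$0\le\phi\le1$, and let
$C_\phi:=\sup|(-\Delta)^s\phi|$. For~$k\ge1$, set
$$f_k:=(\phi-ku)^+\qquad\mbox{and}\qquad g_k:=(ku-\phi)^+.$$
We have~$0\le f_k\le1$, and~$ku^2\le1$ wherever~$f_k>0$. Hence, by~\eqref{KEY}
and by~\eqref{SUPER} with~$\psi:=f_k$,
\begin{equation}\label{TEST}
[f_k]^2+c_s\,\|f_k\|_1\,\|g_k\|_1\le\langle f_k-g_k,f_k\rangle
=\langle\phi,f_k\rangle-k\,\langle u,f_k\rangle
\le\int_\Omega(C_\phi+\nu)\,f_k\,dx.
\end{equation}
As~$k\to+\infty$, the right side stays bounded, $f_k$ decreases
to~$\phi\chi_Z$, and~$\|g_k\|_1\to+\infty$.

If~$s<1$, then~$c_s>0$, and so~$\|f_k\|_1\to0$. Thus~$\phi\chi_Z=0$ a.e.\ for
every~$\phi$, that is, $|Z|=0$.

If~$s=1$, the bound on~$[f_k]$ gives~$\phi\chi_Z\in H^1_0(\Omega)$ for
every~$\phi$, so~$\chi_Z\in H^1_{\rm loc}(\Omega)$. Since~$\chi_Z$ takes only
two values, its gradient vanishes a.e. As~$\Omega$ is connected, $\chi_Z$ is
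constant, and the constant is~$0$ because~$u\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Write~$\lambda:=\lambda_s(\Omega)$. For the first claim, let~$u$ be a solution.
We take\footnote{The first claim also holds for nonnegative~$u\in H$
with~$\mu u^2\in L^1_{\rm loc}(\Omega)$ that satisfy~\eqref{WEAK} only
for~$\psi\in C^\infty_0(\Omega)$, if~$\Omega$ is Lipschitz as in~\cite{CDV}.
In that case~$C^\infty_0(\Omega)$ is dense in~$H$,
see~\cite[Theorem~1.4.2.2]{Gri}. Taking absolute values, convex combinations
and mollifications, we find nonnegative~$\psi_j\in C^\infty_0(\Omega)$
converging to~$u$ in~$H$ and a.e. Since~$\sigma$ is bounded here, the Fatou
Lemma gives~$\Q(u,u)+\int_\Omega\mu u^3\,dx\le0$, which is all that we use.}
$\psi:=u$ in~\eqref{WEAK} and use~$\|J*u\|_2\le\|u\|_2$ to get
$$[u]^2+\int_\Omega\mu u^3\,dx\le\int_\Omega(\sigma+\tau)\,u^2\,dx
\le\lambda\,\|u\|_2^2\le[u]^2.$$
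Thus~$\mu u=0$ a.e. By~\eqref{A}, also~$(\sigma+\tau)u=0$ a.e., and the first
inequality gives~$u=0$.
\medskip

For the second claim, consider the quadratic form
$q(v):=[v]^2-\lambda\|v\|_2^2$ on~$H$. It is continuous and nonnegative,
hence convex and weakly lower semicontinuous. Take~$v_j\ge0$
with~$\|v_j\|_2=1$ and~$q(v_j)\to0$. Along a subsequence, $v_j$ converges
weakly in~$H$ to some~$e\ge0$, and~$q(e)=0$. By~\eqref{NASH} with~$R$ large,
the integrals~$\int_\Omega v_j\,dx$ stay away from zero, so~$e\not\equiv0$.
Since~$e$ minimizes~$q$, we have~$\langle e,\psi\rangle=\lambda\int_\Omega e\psi\,dx$
for all~$\psi\in H$. By Lemma~\ref{POS}, $e>0$ a.e.\ in~$\Omega$, and therefore
$$[e]^2=\lambda\int_\Omega e^2\,dx<\int_\Omega\sigma e^2\,dx.$$

Bounded functions of~$H$ belong to~$X$, because~$\mu\in L^1(\Omega)$. In
particular~$e_M:=e\wedge M\in X$, and, by monotone convergence,
$$\Q(e_M,e_M)\le[e]^2-\int_\Omega\sigma e_M^2\,dx<0$$
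for~$M$ large. Then~$\E(\epsilon e_M)<0$ for small~$\epsilon>0$, so the
solution~$u$ of Theorem~\ref{EX} is nontrivial. As~$\sigma u+\tau\,(J*u)\ge0$,
equation~\eqref{WEAK} implies~\eqref{SUPER} with~$\nu=\mu$, and
Lemma~\ref{POS} shows that~$u>0$ a.e.\ in~$\Omega$.
\end{proof}

\section{Pointwise behavior and proof of Proposition~\ref{POINT}}\label{S4}

For~$s<1$ the lower bound is already contained in~\eqref{TEST}, and for~$s=1$
it reduces to the mean value inequality. The example follows by scaling.

\begin{proof}[Proof of Proposition~\ref{POINT}]
Let~$\mu$ be locally bounded and let~$u$ be a nontrivial solution. As above,
$u$ satisfies~\eqref{SUPER} with~$\nu=\mu$. If~$s<1$, then~\eqref{TEST} gives
$$c_s\,\|f_k\|_1\,\|g_k\|_1\le
\big(C_\phi+\|\mu\|_{L^\infty(\operatorname{supp}\phi)}\big)\,\|f_k\|_1.$$
Since~$\|g_k\|_1\to+\infty$, we have~$f_k=0$ for large~$k$, that is,
$u\ge\phi/k$ a.e. It suffices to take~$\phi=1$ on the given compact set.

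If~$s=1$, let~$w:=u/(1+u)$. For nonnegative~$\psi\in C^\infty_0(\Omega)$,
the chain rule and~\eqref{SUPER} give
$$\langle w,\psi\rangle\ge\big\langle u,(1+u)^{-2}\psi\big\rangle
\ge-\int_\Omega\mu w^2\psi\,dx\ge-\int_\Omega\mu w\psi\,dx.$$
So, in any ball~$B$ with~$\overline B\subset\Omega$, we have
$-\Delta w+L^2w\ge0$ weakly, for some~$L>0$. Then~$W(x,t):=w(x)\cos(Lt)$ is
weakly superharmonic in~$B\times\left(-\frac\pi{2L},\frac\pi{2L}\right)$, and
it is positive a.e.\ by Lemma~\ref{POS}. By the mean value inequality, $W$ is
locally bounded away from zero. Since~$u(x)\ge W(x,t)$, the first claim follows.

For the second claim, fix a nonnegative~$\eta\in C^\infty_0(B_2)$
with~$\eta=1$ in~$B_1$, and test~\eqref{WEAK} with~$\eta_r(x):=\eta(x/r)$,
for small~$r$. Since~$\sigma$ is bounded, $\Q$ is continuous with respect
to the norm of~$H$, and so
$$r^{-\gamma}\int_{B_r}u^2\,dx\le\int_\Omega\mu u^2\eta_r\,dx=-\Q(u,\eta_r)
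\le C\,[\eta_r]=C'\,r^{\frac n2-s},$$
with~$C$ and~$C'$ independent of~$r$. Hence
$r^{-n}\int_{B_r}u^2\,dx\le C'\,r^{\gamma-\frac n2-s}\to0$ as~$r\to0$.
\end{proof}

\end{document}
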